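\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\oo{\Omega}
\newcommand\boo{\overline\Omega}
\newcommand\B{\mathscr B}
\newcommand\J{\mathcal J}
\newcommand\K{\mathcal K}
\newcommand\one{\mathbf 1}
\newcommand\ep{\varepsilon}
\newcommand\lm{\lambda}
\newcommand\dx{\,{\rm d}x}
\newcommand\dy{\,{\rm d}y}
\newcommand\rd{\,{\rm d}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\begin{center}
{\Large\bf Extinction and exact decay rates for cooperative nonlocal}\\[2mm]
{\Large\bf dispersal systems in the critical case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
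\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study cooperative, subhomogeneous systems with nonlocal dispersal whose generalized principal eigenvalue is zero. We first give a necessary and sufficient condition for uniform extinction, assuming neither an upper solution nor strict subhomogeneity. It extends the critical case of a theorem of Wang and Zhang, and corrects it when the reaction matrix is reducible. We then determine the order of decay when the absorption has order $p>1$. Without a principal eigenfunction, the classical rate $t^{-1/(p-1)}$ can fail. If the reaction matrix is irreducible where it is singular, an explicit integral gives the decay time for all continuous coefficients, and every exponent between $1/(p(p-1))$ and $1/(p-1)$ occurs. For general coupling the optimal exponent is $1/(p^m(p-1))$, where $m$ is the largest multiplicity of zero as an eigenvalue of the reaction matrix.
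\end{quote}

\section{Introduction}

In a reaction-diffusion model, persistence or extinction is usually decided by the sign of a principal eigenvalue. When this eigenvalue vanishes, the eigenfunction still describes the solution, and the nonlinear terms drive it to zero at an algebraic rate. With nonlocal dispersal there may be no principal eigenfunction. This paper describes what then happens at the threshold.

Let $\oo\subset\mathbb R^N$ be a bounded, connected, smooth domain and $X=[C(\boo)]^n$. We consider
\begin{equation}\label{1.1}
\begin{cases}
u_t=\J u+F(x,u),&x\in\boo,\ t>0,\\
u(\cdot,0)=u_0\in X,\quad u_0\ge0,\ u_0\not\equiv0,
\end{cases}
\qquad (\J u)_i(x)=d_i\int_\oo J_i(x,y)u_i(y)\dy,
\end{equation}
where $d_1,\dots,d_n>0$. The loss term $-d_i^*(x)u_i$, of Dirichlet or Neumann type, is included in $F_i$. Vectors are ordered componentwise; $v>0$ means $v\ge0$ and $v\ne0$, and $v\gg0$ means that all components are positive. We write $\one=(1,\dots,1)$, $|v|=\sum_i|v_i|$ and $v^p=(v_1^p,\dots,v_n^p)$. The following conditions are assumed throughout.
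\begin{itemize}
\item[{\bf(J)}] Each $J_i$ is continuous and nonnegative on $\boo\times\boo$, and $J_i(x,x)>0$.
\item[{\bf(F)}] $F$ and $D_uF$ are continuous on $\boo\times\mathbb R^n_+$, $F(x,0)=0$, and $\partial_{u_k}F_i\ge0$ for $i\ne k$. The matrix $B(x)=(b_{ik}(x))=D_uF(x,0)$ is irreducible at some $\tilde x\in\boo$. Moreover, $F(x,\theta u)\ge\theta F(x,u)$ for $u\ge0$ and $0<\theta<1$.
\end{itemize}
The last property implies that the \emph{absorption} $g(x,u)=B(x)u-F(x,u)$ is nonnegative. The linearized operator $\B=\J+B$ has the generalized principal eigenvalue
\[
\lm(\B)=\inf_{\phi\in X,\ \phi\gg0}\ \max_{x\in\boo,\,1\le i\le n}\frac{(\B\phi)_i(x)}{\phi_i(x)}.
\]

This number need not be an eigenvalue \cite{Co10,SZ}. Its Collatz--Wielandt characterization was developed in \cite{BCV,LCW} for scalar operators and in \cite{SWZ,WZ,LinCW} for systems. Wang and Zhang \cite[Theorem B]{WZ} showed that it is the threshold for \eqref{1.1}; see \cite{WZp} for time-periodic systems. (All references to \cite{WZ} are to the arXiv version, whose hypotheses (H1)--(H3) imply {\bf(F)}.) In the critical case $\lm(\B)=0$, their theorem asserts uniform extinction under two additional hypotheses: $F(x,\theta u)\gg\theta F(x,u)$ for $u\gg0$ and $0<\theta<1$, and the equilibrium problem has a positive continuous upper solution. Recently, Zhang and Zhao \cite{ZZ} extended the threshold theory to reactions that are not differentiable at zero. Their sufficient condition for extinction in the critical case reads, in our setting, $\B\phi\le0$ for some $\phi\gg0$. They also show by an example that the Collatz--Wielandt numbers alone do not determine the critical dynamics.

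These results leave two questions. Exactly when does extinction occur at $\lm(\B)=0$, and how fast is it? To state the answers, let $s(\cdot)$ be the spectral bound of a matrix and put
\[
\beta(x)=-s(B(x)),\qquad \Gamma=\{x\in\boo:\beta(x)=0\}.
\]
When $\lm(\B)=0$, Lemma \ref{l2.2} shows that $\beta\ge0$, that $\Gamma$ has measure zero, and that
\[
\zeta=(-B)^{-1}\one,\qquad \zeta^*=(-B^{\mathsf T})^{-1}\one
\]
are integrable. The operator $\K=\J(-B)^{-1}$ is then compact on $X$, and its spectral radius $\varrho$ satisfies $0<\varrho\le1$. If $\B\phi\le0$ and $\phi\gg0$, then $B(x)\phi(x)\ll0$ for all $x$. Thus both the existence of a principal eigenfunction and the condition of \cite{ZZ} force $\Gamma=\emptyset$. Our main concern is the case $\Gamma\neq\emptyset$.

\begin{thmx}[Criterion for extinction]\label{thA}
Let $\lm(\B)=0$. If one solution of \eqref{1.1} tends to zero uniformly in $\boo$, then all do. Moreover:
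\begin{enumerate}[$(1)$]
\item If $\Gamma\ne\emptyset$, uniform extinction occurs if and only if
\begin{itemize}
\item[{\bf(S)}] there are no $x\in\Gamma$ and $v>0$ with $F(x,v)\ge0$.
\end{itemize}
\item If $\Gamma=\emptyset$, then $\B\phi=0$ has a solution $\phi\gg0$, unique up to a factor. Uniform extinction occurs if and only if $g(\cdot,\delta\phi)\not\equiv0$ for every $\delta>0$.
\item Suppose that at some $x_1\notin\Gamma$ we have $g(x_1,v)\neq0$ for all $v\gg0$. Then, whether or not {\bf(S)} holds, every solution tends to zero in $L^1(\oo)$ and locally uniformly in $\boo\setminus\Gamma$.
\end{enumerate}
\end{thmx}

Under (H1)--(H3) of \cite{WZ}, part (3) always applies. If also $B(x)$ is irreducible on $\Gamma$, then both additional hypotheses of \cite[Theorem B(3)]{WZ} can be dropped (Corollary \ref{c3.1}). If $B(x)$ is reducible at a point of $\Gamma$, those hypotheses are not sufficient: Section \ref{s5.1} gives a system that satisfies all of them and does not become extinct uniformly.

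For the rates we assume that the absorption has order $p>1$ in one of two senses. Here $c,C,\delta_0$ are positive constants, and $u\ge0$, $|u|\le\delta_0$.
\begin{itemize}
\item[{\bf(P1)}] $B(x)$ is irreducible for $x\in\Gamma$, and $|g(x,u)|\le C|u|^p$ in $\boo$. There is a nonempty relatively open set $O\supset\Gamma$ in which $|g(x,u)|\ge c(\min_iu_i)^p$.
\item[{\bf(P2)}] $cu^p\le g(x,u)\le Cu^p$ in $\boo$.
\end{itemize}
We write $a\asymp b$ for $cb\le a\le Cb$. Constants may depend on the system and on $u_0$.

\begin{thmx}[Exact order of decay]\label{thB}
Let $\lm(\B)=0$ and assume {\bf(P1)}.
\begin{enumerate}[$(1)$]
\item If $\Gamma=\emptyset$ or $\varrho<1$, then $\|u(t)\|_\infty\asymp t^{-1/(p-1)}$ for $t\ge1$.
\item If $\Gamma\ne\emptyset$ and $\varrho=1$, set
\[
\mathcal T(\ep)=\int_{\ep^{p-1}}^1\frac{\int_\oo\beta^{-1}(\beta+z)^{-1}\dx}{\int_\oo\beta^{-1}(\beta+z)^{-p}\dx}\,\frac{{\rm d}z}{z^{p+1}}.
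\]
For all small $\ep$ we have $\|u(t)\|_\infty>\ep$ when $1\le t\le c\mathcal T(\ep)$, and $\|u(t)\|_\infty<\ep$ when $t\ge C\mathcal T(\ep)$. In particular, $\|u(t)\|_\infty\le Ct^{-1/(p(p-1))}$.
\item In case $(2)$, suppose that $|\{\beta<s\}|\asymp s^\gamma$ as $s\to0$. Then $\gamma>1$ and, as $t\to\infty$,
\[
\|u(t)\|_\infty^{\,p-1}\asymp
\begin{cases}
t^{-1},&1<\gamma<2,\\
t^{-1}\log t,&\gamma=2,\\
t^{-1/(\gamma-1)},&2<\gamma<p+1,\\
(t\log t)^{-1/p},&\gamma=p+1,\\
t^{-1/p},&\gamma>p+1.
\end{cases}
\]
Every $\gamma>1$ occurs, already for $n=1$ and in every dimension.
\end{enumerate}
\end{thmx}

Thus the generalized principal eigenvalue locates the threshold as a true eigenvalue does, but the decay at the threshold can be much slower.

The last theorem allows arbitrary coupling on $\Gamma$. For $0<h\le h_0$, with $h_0$ small, the algebraic system $F(x,v)+h\one=0$ has a unique solution $v_h(x)\ge0$ (Lemma \ref{l3.1}). Let $m\le n$ be the largest algebraic multiplicity of zero as an eigenvalue of $B(x)$, $x\in\boo$.

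\begin{thmx}[General coupling]\label{thC}
Let $\lm(\B)=0$ and assume {\bf(P2)}.
\begin{enumerate}[$(1)$]
\item Fix a large constant $\Theta$, and let $t_h=\inf\{t\ge1:u(s)\le\Theta v_h\ \text{for all }s\ge t\}$. As $h\to0$,
\[
t_h\asymp h^{-\frac{p-1}p}\quad\text{if }\varrho<1,\qquad
t_h\asymp h^{-\frac{p-1}p}+\int_h^{h_0}\frac{\int_\oo\zeta^*\cdot v_s\dx}{\int_\oo\zeta^*\cdot v_s^p\dx}\,\frac{{\rm d}s}s\quad\text{if }\varrho=1.
\]
\item For $t\ge1$,
\[
\|u(t)\|_1\le Ct^{-\frac1{p-1}},\qquad ct^{-\frac1{p-1}}\le\|u(t)\|_\infty\le Ct^{-\frac1{p^m(p-1)}}.
\]
\item If $\varrho=1$ and $\zeta^*\cdot\zeta^p\in L^1(\oo)$, then $u(x,t)\asymp v_h(x)$ with $h=t^{-1/(p-1)}$, uniformly in $x$, as $t\to\infty$. For all $N$, $p$ and $0\le m\le n$, there are systems that attain both upper bounds in $(2)$.
\end{enumerate}
\end{thmx}

The proofs use one family of barriers. For a level $h$ and a rate $\mu$, we construct a function $V\asymp v_h$ such that $\J V+F(x,V)+\mu V$ has a constant sign. The sign is then found by integrating against a principal eigenmeasure of the adjoint operator. These barriers give the time the solution needs to pass each dyadic level, from above and from below.

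Several ingredients have precedents. Composing $\J$ with a pointwise solution operator to regain compactness is standard for linear problems \cite{Bu,Co10}, and is done for homogeneous nonlinear ones in \cite{ZZ}. Principal eigenmeasures appear in \cite{Co13}, and the integrability of $1/\beta$ in \cite{Co10,WZs}. The distinction between $\varrho<1$ and $\varrho=1$ also governs the convergence rates found by Cloez and Gabriel \cite{CG} for the house of cards model. The rate $t^{-1/(p-1)}$ for $\Gamma=\emptyset$ is the expected one, and corresponds to Kolmogorov's estimate for critical branching processes with a bounded eigenfunction \cite{RSS,CKM}. The exponents $p^{-m}$ are analogous to those of Foster and Ney \cite{FN} for decomposable branching processes.

Section 2 treats the linearized operator. In Section 3 we construct the barriers and prove Theorem \ref{thA}. Section 4 contains the proofs of Theorems \ref{thB} and \ref{thC}. Examples and applications are given in Section 5, and Section 6 records what remains open.

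\section{The linearized operator in the critical case}

We use the following facts about a cooperative matrix $A$ \cite{BP}. The number $s(A)$ is an eigenvalue with nonnegative left and right eigenvectors. If $A$ is irreducible, it is simple and these vectors are $\gg0$. If $Av\ge av$ with $v>0$, then $s(A)\ge a$; if $Av\le av$ with $v\gg0$, then $s(A)\le a$. If $s(A)<0$, then $(-A)^{-1}\ge0$. Passing to a proper principal submatrix does not increase $s(A)$, and strictly decreases it when $A$ is irreducible.

The comparison principle holds for \eqref{1.1} and for cooperative ordinary differential systems. Hence $0\le u(t)\le e^{t\B}u_0$, and solutions are global. By {\bf(F)}, multiplication by a constant $\theta\ge1$ preserves upper solutions, and multiplication by $\theta\in(0,1]$ preserves lower solutions.

Let $E(x)$ be the matrix with zero diagonal and off-diagonal entries $(b_{ik}(x)-\eta)_+$. We fix $\eta>0$ so small that $E(\tilde x)$ is irreducible. By the continuity of $D_uF$, there are $M,\delta_1>0$ such that
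\begin{equation}\label{2.1}
B(x)\ge E(x)-MI,\qquad F(x,v)\ge E(x)v-Mv\quad\text{for }v\ge0,\ |v|\le\delta_1.
\end{equation}

\begin{lem}[Harnack inequality]\label{l2.1}
There are $k\in\mathbb N$ and $c>0$ such that, for every integrable $V\ge0$,
\begin{equation}\label{2.2}
(I+\J+E)^kV\ge c\|V\|_1\one.
\end{equation}
If also $(\J+E)V\le M'V$ a.e., then $V\ge c'\|V\|_1\one$ a.e.\ and $\J V\ge c'\|V\|_1\one$ in $\boo$, where $c'>0$ depends only on $M'$ and the system.
\end{lem}

\begin{proof}
The sets on which the $l$-th iterated kernel of $J_i$ is positive are open, and they increase with $l$ by {\bf(J)}. They cover $\boo\times\boo$ because $\boo$ is connected. By compactness there is an $l$ with $(\J^lV)_i\ge c\int_\oo V_i$ for all $i$. Near $\tilde x$, all entries of $(I+E)^{n-1}$ have a positive lower bound. Hence $\J^l(I+E)^{n-1}\J^lV\ge c\|V\|_1\one$, which gives \eqref{2.2} with $k=2l+n-1$. For the second assertion, the left side of \eqref{2.2} is at most $(1+M')^kV$ a.e., and $\J\one\gg0$.
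\end{proof}

Choose $\delta_2>0$ so small that solutions starting below $\delta_2\one$ satisfy $|u|\le\delta_1$ for $0\le t\le2$. By \eqref{2.1}, they lie above $e^{-Mt}e^{t(\J+E)}u_0$ on this interval. Comparison and \eqref{2.2} then give, for every solution and every $t\ge0$,
\begin{equation}\label{2.3}
u(t+s)\ge c\,\big\|\min\{u(t),\delta_2\one\}\big\|_1\one,\qquad 1\le s\le2.
\end{equation}
In particular, $u(t)\gg0$ for $t\ge1$.

For a vector $\psi=(\psi_1,\dots,\psi_n)$ of measures on $\boo$, we write $\la\psi,\phi\ra=\sum_i\int\phi_i\rd\psi_i$.

\begin{lem}\label{l2.2}
Let $\lm(\B)=0$. Then $\beta\ge0$, $|\Gamma|=0$, and $\zeta,\zeta^*\in L^1$. There is a vector $\psi$ of measures with $\la\psi,\one\ra=1$ and $\psi_i\ge c\dx$ for all $i$, such that
\begin{equation}\label{2.4}
\la\psi,\B\phi\ra=0\quad\text{for every bounded Borel function }\phi.
\end{equation}
Its Lebesgue decomposition $\psi=\psi^a\dx+\psi^s$ satisfies $\psi^a\asymp\zeta^*$ and $B^{\mathsf T}\psi^s=0$. Finally, $\K\Phi=\varrho\Phi$ for some $\Phi\gg0$ in $X$, and $0<\varrho\le1$, with $\varrho=1$ if and only if $\psi^s=0$.
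\end{lem}

\begin{proof}
{\it Step 1: The measure.} For $\nu>0$ there is $\phi\gg0$ with $\B\phi\le\frac\nu2\phi$. Therefore $s(B(x))\le\nu/2$, and so $\beta\ge0$. Also $e^{t\B}\phi\le e^{\nu t/2}\phi$, so $R_\nu=(\nu-\B)^{-1}$ exists and is positive. Let $m_\nu$ be the largest value of a component of $R_\nu\one\gg0$, attained at $(x_\nu,i_\nu)$. Since $\B R_\nu\one\le(\nu-1/m_\nu)R_\nu\one$ and $\lm(\B)=0$, we have $m_\nu\ge1/\nu$.

The positive functionals $\la\psi_\nu,\phi\ra=(R_\nu\phi)_{i_\nu}(x_\nu)/m_\nu$ have mass one, and $|\la\psi_\nu,(\nu-\B)\phi\ra|\le\nu\|\phi\|_\infty$. A weak-$*$ limit point $\psi$, as $\nu\to0$, satisfies $\la\psi,\B\phi\ra=0$ on $X$. Equivalently,
\begin{equation}\label{2.5}
-B^{\mathsf T}\psi=\Psi\dx,\qquad\Psi_i(y)=d_i\int J_i(x,y)\rd\psi_i(x),
\end{equation}
which gives \eqref{2.4}. For $\phi\ge0$ we get $\la\psi,(\J+E)\phi\ra\le M\la\psi,\phi\ra$. Iterating and using \eqref{2.2}, we obtain $\la\psi,\phi\ra\ge c\|\phi\|_1$. Thus $\psi_i\ge c\dx$, and the continuous function $\Psi$ is $\gg0$.

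{\it Step 2: The decomposition.} By \eqref{2.5}, $B^{\mathsf T}\psi^s=0$ and $-B^{\mathsf T}\psi^a=\Psi$ a.e. Multiplying the second identity by a nonnegative right eigenvector of $B(x)$ for $-\beta(x)$ shows that $\beta>0$ a.e. Hence $\psi^a=(-B^{\mathsf T})^{-1}\Psi\asymp\zeta^*$. Since $|\zeta|=|\zeta^*|$, both functions are integrable.

{\it Step 3: The operator $\K$.} The entries of $(-B)^{-1}$ are nonnegative and integrable, so $\K$ is positive, and it is compact by the Arzel\`a--Ascoli theorem. As $\K\one\gg0$, we have $\varrho>0$. The Krein--Rutman theorem \cite[\S19]{De} gives $0\le\Phi\not\equiv0$ with $\K\Phi=\varrho\Phi$. The integrable function $\phi=(-B)^{-1}\Phi$ satisfies $\J\phi=\varrho\Phi$ and $\Phi+E\phi\le M\phi$ a.e. Lemma \ref{l2.1} yields $\Phi\gg0$.

{\it Step 4.} By Fubini's theorem and Step 2,
\[
\varrho\la\psi,\Phi\ra=\la\psi,\J\phi\ra=\int_\oo\Psi\cdot\phi\dx=\int_\oo\psi^a\cdot\Phi\dx=\la\psi,\Phi\ra-\la\psi^s,\Phi\ra.
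\]
This proves the last assertion.
\end{proof}

Since $B(x)$ is invertible off $\Gamma$, the measure $\psi^s$ is carried by $\Gamma$. In particular, $\Gamma=\emptyset$ implies $\varrho=1$. The next lemma supplies examples.

\begin{lem}\label{l2.3}
Suppose that $\beta\ge0$, $\Gamma\neq\emptyset$, $|\Gamma|=0$, $\zeta\in L^1$ and $\varrho\le1$. Then $\lm(\B)=0$.
\end{lem}

\begin{proof}
Clearly $\lm(\B)\ge\max_xs(B(x))=0$. Step 3 above applies and gives $\Phi\gg0$. For $\nu>0$, the function $\phi=(\nu-B)^{-1}\Phi\in X$ is $\gg0$, and $\J\phi\le\K\Phi\le\Phi=(\nu-B)\phi$. Hence $\lm(\B)\le\nu$.
\end{proof}

If $d_1=\dots=d_n=d$ and $B$ is fixed, then $\varrho$ is proportional to $d$. So for any $B$ as in Lemma \ref{l2.3}, and any kernels, each value $\varrho\in(0,1]$ is obtained by a choice of $d$.

\section{Uniform extinction}

From now on $\lm(\B)=0$, and $\psi$ is a fixed measure as in Lemma \ref{l2.2}.

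\subsection{The pointwise problem and the barriers}

In this subsection we assume {\bf(S)}, which is vacuous if $\Gamma=\emptyset$. If $F(x,v)\ge0$ and $v>0$, then $B(x)v\ge0$, and so $x\in\Gamma$. Hence {\bf(S)} excludes such a $v$ at every point of $\boo$.

\begin{lem}\label{l3.1}
For each $\delta\in(0,\delta_1]$ there are $h_0,\mu_0>0$ with the following property. If $x\in\boo$, $0\le\mu\le\mu_0$ and $0\ll\xi\le h_0\one$, then
\begin{equation}\label{3.1}
F(x,v)+\mu v+\xi=0
\end{equation}
has a unique solution $v=G(x,\mu,\xi)\ge0$. The function $G$ is continuous, and $|G|\le\delta$. It lies above every nonnegative lower solution of \eqref{3.1} and below every nonnegative upper solution.
\end{lem}

\begin{proof}
{\it Comparison.} Write $F^\mu(v)=F(x,v)+\mu v$, and let $a,b\ge0$ satisfy $F^\mu(a)+\xi\ge0\ge F^\mu(b)+\xi$. Then $b\gg0$, because $b_i=0$ would give $F^\mu_i(b)\ge0$. Suppose that $\theta=\max_ia_i/b_i>1$. At a maximizing index,
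\[
-\xi_i\le F^\mu_i(a)\le F^\mu_i(\theta b)\le\theta F^\mu_i(b)\le-\theta\xi_i,
\]
which is impossible. So $a\le b$, and uniqueness follows.

{\it Existence.} For $\sigma>0$, apply Brouwer's theorem on the simplex $\{v\ge0:|v|=\delta\}$ to the normalization of the map $v\mapsto F(x,v)+Mv+\sigma\one$. This gives a point $a$ of the simplex and $\kappa\in\mathbb R$ with $F(x,a)+\sigma\one=\kappa a$. If $\kappa>0$ occurred along a sequence $(x_k,\sigma_k)$ with $\sigma_k\to0$, a limit point of $(x_k,a_k)$ would violate {\bf(S)}. So for some $\sigma>0$ and every $x$, there is $a\ge0$ with $|a|=\delta$ and $F(x,a)\le-\sigma\one$.

Take $h_0=\sigma/2$ and $\mu_0=\sigma/(2\delta)$. Then $a$ is an upper solution of \eqref{3.1}. The solution of $v'=F^\mu(v)+\xi$, $v(0)=0$, is nondecreasing and bounded by $a$, so it converges to a solution of \eqref{3.1}. Continuity follows from boundedness and uniqueness.
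\end{proof}

Put $v_h=G(\cdot,0,h\one)$. By comparison, \eqref{2.1} and $g\ge0$,
\begin{equation}\label{3.2}
\theta v_h\le v_{\theta h}\le v_h\quad(0<\theta\le1),\qquad \frac hM\one\le v_h\ \text{ in }\boo,\qquad v_h\le h\zeta\ \text{ off }\Gamma.
\end{equation}
In particular, $\|v_h\|_1\asymp h$.

\begin{lem}[Barriers]\label{l3.2}
For each $A\ge1$ there is $c_0>0$ such that the following holds. Let $0<h\le h_0$, $0\le\mu\le\mu_0$, and suppose that $G(\cdot,\mu,h\one)\le Av_h$. Then there is $V\in X$ with $|V|\le\delta$ and $c_0v_h\le V\le Av_h$ such that
\[
\J V+F(x,V)+\mu V=\big(\mu\la\psi,V\ra-\la\psi,g(\cdot,V)\ra\big)\,\Upsilon
\]
for some $\Upsilon\in X$ with $\Upsilon\gg0$.
\end{lem}

\begin{proof}
Let $c_0\in(0,1)$ be chosen later, and let $\mathcal C=\{\Phi\in X:c_0h\one\le\Phi\le h\one\}$. For $\Phi\in\mathcal C$ set
\[
V(x)=G(x,\mu,\Phi(x)),\qquad\kappa=h^{-1}\max_{x,i}(\J V)_i(x).
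\]
By comparison and \eqref{3.2}, $c_0v_h\le V\le Av_h$. Thus $\kappa$ has a positive lower bound on $\mathcal C$, and $\kappa\le C\|V\|_1/h\le C'A$, with $C'$ independent of $c_0,h,\mu$. The map
\[
\Phi\longmapsto\max\{c_0h\one,\ \kappa^{-1}\J V\}
\]
is continuous and compact, and sends $\mathcal C$ into itself. Let $\Phi$ be a fixed point, given by Schauder's theorem.

We show that the truncation is inactive if $c_0$ is small. We have $\J V\le\kappa\Phi$, while \eqref{3.1} and \eqref{2.1} give $\Phi+EV\le MV$. Hence $(\J+E)V\le(1+C'A)MV$. By Lemma \ref{l2.1},
\[
\J V\ge c\|V\|_1\one\ge c_1\kappa h\one,
\]
where $c_1\in(0,1)$ depends on $A$ but not on $c_0,h,\mu$. With $c_0=c_1/2$ we obtain $\J V=\kappa\Phi$, and therefore
\[
\J V+F(x,V)+\mu V=(\kappa-1)\Phi.
\]
Integrating against $\psi$ and using \eqref{2.4}, we find $(\kappa-1)\la\psi,\Phi\ra=\mu\la\psi,V\ra-\la\psi,g(\cdot,V)\ra$. Take $\Upsilon=\Phi/\la\psi,\Phi\ra$.
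\end{proof}

For $\mu=0$ the hypothesis holds with $A=1$. So {\bf(S)} alone produces an upper solution $V\gg0$ of the equilibrium problem.

\subsection{The criterion---Proof of Theorem \ref{thA}}

{\it Step 1: The eigenfunction.} If $\Gamma=\emptyset$, then $\varrho=1$. With $\Phi$ from Lemma \ref{l2.2}, $\phi=(-B)^{-1}\Phi\gg0$ solves $\B\phi=0$. If $\tilde\phi\gg0$ is another solution, choose $\theta$ so that $\tilde\phi-\theta\phi\ge0$ and some component vanishes at some point. Lemma \ref{l2.1} gives $\tilde\phi=\theta\phi$.

{\it Step 2: Necessity.} Let $u$ be any solution. Suppose that $F(x_0,v)\ge0$ with $v>0$. Choose $\theta\in(0,1]$ with $\theta v\le u(x_0,1)$. Since $F(x_0,\theta v)\ge0$ and $u_t(x_0,t)\ge F(x_0,u(x_0,t))$, we have $u(x_0,t)\ge\theta v$ for $t\ge1$. Similarly, if $\Gamma=\emptyset$ and $g(\cdot,\delta\phi)\equiv0$, then $\delta\phi$ is an equilibrium and $u(t)\ge\theta\delta\phi$ for $t\ge1$. In both cases no solution tends to zero uniformly.

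{\it Step 3: Sufficiency.} Assume the condition in (1) or (2). Let $V$ be the upper solution just found, and let $w$ solve \eqref{1.1} with $w(0)=V$. Then $w(t)$ decreases pointwise to a bounded Borel function $U$. By dominated convergence, $\J U+F(x,U)=0$ at every point of $\boo$.

Suppose that $\|U\|_1>0$. By \eqref{2.1} and Lemma \ref{l2.1}, $\J U\ge c\one$. By \eqref{2.4}, $\la\psi,g(\cdot,U)\ra=0$, so $g(x,U)=0$ a.e. Hence $-BU=\J U\ge c\one$ a.e. Multiplying by a nonnegative left eigenvector of $B(x)$ for $-\beta(x)$ gives $\beta\ge c/\sup|U|$ a.e., and then everywhere by continuity. Thus $\Gamma=\emptyset$. Now $U$ agrees a.e.\ with the continuous function $(-B)^{-1}\J U\gg0$. This function lies in the kernel of $\B$, so it equals $\delta\phi$ for some $\delta>0$. Then $g(\cdot,\delta\phi)\equiv0$, contrary to our assumption.

Therefore $\J U\equiv0$, and $F(x,U(x))=0$ for every $x$. Condition {\bf(S)} gives $U\equiv0$, and Dini's theorem gives $\|w(t)\|_\infty\to0$. Any solution satisfies $u\le\Theta w$ for some $\Theta\ge1$. This proves (1), (2) and the opening assertion.

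{\it Step 4: Proof of $(3)$.} By \eqref{2.4},
\begin{equation}\label{3.3}
\frac{\rm d}{{\rm d}t}\la\psi,u\ra=-\la\psi,g(\cdot,u)\ra\le0.
\end{equation}
So $\|u(t)\|_1$ is bounded, and $u_t\le Bu+C\one$. Since $B\zeta=-\one$ and $\zeta\ge\one/M$, comparison gives $u(x,t)\le C'\zeta(x)$ for $x\notin\Gamma$.

Suppose that $\|u(t_k)\|_1\ge c$ along a sequence $t_k\to\infty$. As $u$ is dominated by an integrable function, the norms $\|\min\{u(t_k),\delta_2\one\}\|_1$ also have a positive lower bound. By \eqref{2.3}, $u\ge c'\one$ for $t\in[t_k+1,t_k+2]$. Near $x_1$ the solution is also bounded above. Hence $|g(x,u)|\ge c''$ in a fixed neighborhood of $x_1$ during these time intervals. Since $\psi_i\ge c\dx$, this contradicts \eqref{3.3} and $\la\psi,u\ra\ge0$.

Thus $\|u(t)\|_1\to0$, and $\J u\to0$ uniformly. On compact subsets of $\boo\setminus\Gamma$, the matrices $e^{tB(x)}$ decay exponentially and uniformly. The inequality $u_t\le Bu+\J u$ completes the proof. \qed

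\begin{col}\label{c3.1}
Let $\lm(\B)=0$. Suppose that $F(x,\theta u)>\theta F(x,u)$ for $x\in\boo$, $u\gg0$ and $0<\theta<1$, and that $B(x)$ is irreducible for $x\in\Gamma$. Then all solutions tend to zero uniformly. The same conclusion holds under {\bf(P1)} or {\bf(P2)}.
\end{col}

\begin{proof}
In the first case, $g(x,u)\ge2F(x,u/2)-F(x,u)>0$ for $u\gg0$. So in all three cases $g(\cdot,\delta\phi)\not\equiv0$ for $\phi\gg0$ and small $\delta$. This extends to all $\delta$, since $g(x,\delta u)/\delta$ is nondecreasing in $\delta$.

To check {\bf(S)}, let $x\in\Gamma$, $v>0$ and $F(x,v)\ge0$. By scaling we may assume $|v|\le\delta_0$. We have $B(x)v\ge g(x,v)\ge0$. If $B(x)$ is irreducible, multiplication by its positive left null vector gives $B(x)v=g(x,v)=0$. Then $v\gg0$, which contradicts $g(x,v)=0$. Under {\bf(P2)}, we have $B(x)v\ge av$ for some $a>0$, which contradicts $s(B(x))=0$.
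\end{proof}

\section{Decay rates}

In this section {\bf(P1)} or {\bf(P2)} holds. We take $\delta\le\min\{\delta_0,\delta_1\}$ in Lemma \ref{l3.1}, put
\[
z=z(h)=h^{(p-1)/p},
\]
and decrease $h_0$ whenever necessary, so that in particular $z(h_0)\le\mu_0$. Young's inequality gives
\begin{equation}\label{4.1}
za\le\epsilon a^p+C_\epsilon h\qquad(a\ge0,\ \epsilon>0).
\end{equation}

\subsection{A two-sided estimate}

\begin{lem}\label{l4.1}
The following statements hold for $0<h\le h_0$, with constants independent of $h$.
\begin{enumerate}[\rm(i)]
\item There is $A\ge1$ such that $G(\cdot,\mu,h\one)\le Av_h$ for $0\le\mu\le z$.
\item If $V\in X$, $|V|\le\delta_0$ and $c_0v_h\le V\le Av_h$, then $\la\psi,g(\cdot,V)\ra\asymp\la\psi,v_h^p\ra$.
\item Let $x_0\in\Gamma$, and let $\ell\ge0$ satisfy $|\ell|=1$ and $B(x_0)^{\mathsf T}\ell=0$. Then $\ell\cdot v_h(x_0)\le Ch^{1/p}$, and $\ell\cdot u(x_0,t)\ge ct^{-1/(p-1)}$ for $t\ge1$.
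\item Under {\bf(P1)}, $v_h\asymp\dfrac h{\beta+z}\one$ and $|\zeta|\asymp1/\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=G(x,\mu,h\one)$ with $0\le\mu\le z$.

{\it Case {\bf(P2)}.} By \eqref{4.1}, $Bv-cv^p+Ch\one\ge0$ for suitable $c,C>0$. For a small fixed $\theta>0$ it follows that
\[
F(x,\theta v)\ge\theta(Bv-cv^p)\ge-h\one.
\]
Hence $\theta v\le v_h$, which is (i). Statement (ii) is immediate. At $x_0$ we have $\ell\cdot g(x_0,v_h)=h$, so Jensen's inequality gives $(\ell\cdot v_h)^p\le\ell\cdot v_h^p\le Ch$.

{\it Case {\bf(P1)}.} Let $Q\subset O$ be a compact relative neighborhood of $\Gamma$ on which $B$ is irreducible, with $Q=\emptyset$ if $\Gamma=\emptyset$. We may take $\eta$ in Section 2 so small that $E$ is irreducible on $Q$. The entries of $(I+E)^{n-1}$ then have a positive lower bound on $Q$. So does each component of the normalized left eigenvector $\ell(x)$ of $B(x)$ for $-\beta(x)$.

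Let $x\in Q$ and $a=|v|$. Since $Ev\le Mv$, we have $v\asymp a\one$. Multiplying \eqref{3.1} by $\ell(x)$ gives
\[
(\beta-\mu)\,\ell\cdot v+\ell\cdot g(x,v)=h.
\]
Hence $c(\beta a+a^p)\le h+za$ and $h\le C(\beta a+a^p)$. By \eqref{4.1}, $\beta a+a^p\asymp h$, that is, $a\asymp h/(\beta+z)$. Off $Q$, the function $\beta$ has a positive lower bound, so $(h/M)\one\le v\le h(-B-\mu I)^{-1}\one\le Ch\one$. This proves (i), the first part of (iv), and the first part of (iii). The second part of (iv) follows from $\beta\,\ell\cdot\zeta=1$ on $Q\setminus\Gamma$ and $|\zeta|\asymp1$ off $Q$.

The upper bound in (ii) follows from (iv). For the lower bound, \eqref{2.5} gives $E^{\mathsf T}\psi\le M\psi$. So the measures $\psi_1,\dots,\psi_n$ are comparable on $Q$, and
\[
\int_Qv_h^p\cdot{\rm d}\psi\le C\la\psi,g(\cdot,V)\ra,\qquad
\int_{\boo\setminus Q}v_h^p\cdot{\rm d}\psi\le Ch^p\le C'\int_O|g(x,V)|\dx\le C''\la\psi,g(\cdot,V)\ra.
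\]

{\it The lower bound in {\rm(iii)}.} By Corollary \ref{c3.1}, $|u|\le\delta_0$ for large $t$. In both cases, the function $y=\ell\cdot u(x_0,\cdot)$ then satisfies $y'\ge-\ell\cdot g(x_0,u)\ge-Cy^p$. It is positive for $t\ge1$, and integration gives the bound.
\end{proof}

Define
\[
\tau(h)=\frac{\la\psi,v_h\ra}{\la\psi,v_h^p\ra},\qquad I(h)=\int_h^{h_0}\tau(s)\frac{{\rm d}s}s,\qquad T(h)=I(h)+\frac1{z(h)}.
\]
By \eqref{3.2}, $k^{-1}\tau(h)\le\tau(h/k)\le k^p\tau(h)$ for $k\ge1$. Consequently, for small $h$, multiplying $h$ by a fixed constant changes $I$ and $T$ by at most a constant factor. Also, $I$ is comparable to the corresponding sums of $\tau$ along any geometric sequence.

\begin{prop}\label{p4.1}
For all small $h$,
\begin{align}
u(t)&\le Av_h&&\text{for }t\ge CT(h),\label{4.2}\\
u(t)&\ge cv_h&&\text{for }1\le t\le cI(h)-C/z(h).\label{4.3}
\end{align}
\end{prop}

\begin{proof}
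By Lemma \ref{l4.1}(i), Lemma \ref{l3.2} provides a barrier $V$ for every $h\le h_0$ and $\mu\in[0,z]$. By Lemma \ref{l4.1}(ii), there is $\Lambda\ge1$, independent of $h$ and $\mu$, such that
\[
\frac1{\Lambda\tau(h)}\le\frac{\la\psi,g(\cdot,V)\ra}{\la\psi,V\ra}\le\frac\Lambda{\tau(h)}.
\]
Therefore
\begin{align}
\J V+F(x,V)&\le-\mu V&&\text{if }\mu=\min\{z,\,1/(\Lambda\tau(h))\},\label{4.4}\\
\J V+F(x,V)&\ge-\mu V&&\text{if }\mu=\Lambda/\tau(h)\le z.\label{4.5}
\end{align}

{\it Step 1: The upper bound.} Let $V$ be as in \eqref{4.4}. It is a stationary upper solution, and $\Theta e^{-\mu t}V$ is an upper solution as long as $\Theta e^{-\mu t}\ge1$. So if $u(t_0)\le\Theta V$ with $\Theta\ge1$, then $u(t)\le V$ for $t\ge t_0+\mu^{-1}\log\Theta$.

Let $V_j$ be this barrier at the level $h_j=2^{-j}h_0$. By \eqref{3.2}, $V_j\le(2A/c_0)V_{j+1}$. By induction, $u(t)\le V_j\le Av_{h_j}$ as soon as
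\[
t\ge C\sum_{i=0}^j\Big(\tau(h_i)+\frac1{z(h_i)}\Big).
\]
The sum is at most $CT(h_j)$. Choosing $j$ with $h_j\le h<2h_j$ gives \eqref{4.2}.

{\it Step 2: A monotone solution.} Let $w$ be the solution with $w(0)=V_0$. It is nonincreasing in $t$ and tends to zero. Since $u(1)\gg0$, we have $u(1+t)\ge\theta w(t)$ for some $\theta\in(0,1]$ and all $t\ge0$.

As $\J w+F(x,w)\le0$, Lemma \ref{l2.1} and \eqref{2.1} give
\[
\J w(t)\ge H(t)\one,\qquad H(t):=c_2\|w(t)\|_1,
\]
where $c_2>0$ is taken so small that $H(0)\le h_0$. Thus $F(x,w(t))+H(t)\one\le0$, and Lemma \ref{l3.1} yields
\begin{equation}\label{4.6}
w(t)\ge v_{H(t)}.
\end{equation}

{\it Step 3: The time needed to pass one level.} Suppose that $H(t)=h$ and $\mu=\Lambda/\tau(h)\le z(h)$. Let $V$ be as in \eqref{4.5}. By \eqref{4.6}, $w(t)\ge V/A$, and $e^{-\mu s}V/A$ is a lower solution for $s\ge0$. Since $\|V\|_1\ge ch$, there is a constant $k\ge2$, independent of $h$, such that
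\[
H(t+s)>h/k\qquad\text{for }0\le s\le1/\mu.
\]
Now let $h'_j=k^{-j}H(0)$, and let $t_j$ be the first time at which $H=h'_j$. Then
\[
t_{j+1}-t_j\ge\frac{\tau(h'_j)}\Lambda-\frac1{z(h'_j)}.
\]
Indeed, this follows from the preceding estimate if the right side is nonnegative, and is trivial otherwise. Summing, we obtain $t_j\ge cI(h'_j)-C/z(h'_j)$.

Given a small $h$, choose $j$ with $h'_{j+1}<h\le h'_j$. By \eqref{4.6}, $w(t)\ge v_h$ for $t\le t_j$. This proves \eqref{4.3}.
\end{proof}

We record three consequences of the definitions.

First, $v_h\ge(h/M)\one$ implies
\begin{equation}\label{4.7}
\tau(h)\le Ch^{1-p},\qquad T(h)\le Ch^{1-p}.
\end{equation}

Second, suppose that $\varrho<1$. Then $\psi^s\ne0$, and $B^{\mathsf T}\psi^s=0$ gives $\la\psi^s,g(\cdot,v_h)\ra=h\la\psi^s,\one\ra$. By Lemma \ref{l4.1}(ii), $\la\psi,v_h^p\ra\ge ch$. Jensen's inequality gives $\tau(h)\le\la\psi,v_h^p\ra^{1/p-1}\le C/z$. Hence
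\begin{equation}\label{4.8}
T(h)\asymp1/z(h)\qquad\text{if }\varrho<1.
\end{equation}

Third, suppose that $\varrho=1$. Then $\psi\asymp\zeta^*\dx$, so
\begin{equation}\label{4.9}
\tau(h)\asymp\frac{\int_\oo\zeta^*\cdot v_h\dx}{\int_\oo\zeta^*\cdot v_h^p\dx}.
\end{equation}
If moreover $\zeta^*\cdot\zeta^p\in L^1$, then \eqref{3.2} gives $\tau(h)\ge ch^{1-p}$. In this case $I(h)\asymp h^{1-p}$ and $1/z=o(I)$. Proposition \ref{p4.1} and \eqref{3.2} then yield, as $t\to\infty$,
\begin{equation}\label{4.10}
u(t)\asymp v_h\quad\text{with }h=t^{-1/(p-1)}.
\end{equation}
This applies in particular when $\Gamma=\emptyset$, and then $v_h\asymp h\one$.

\subsection{Irreducible coupling on $\Gamma$---Proof of Theorem \ref{thB}}

If $\Gamma=\emptyset$, the result is \eqref{4.10}. Let $\Gamma\ne\emptyset$. By Lemma \ref{l4.1}(iv), $\|v_h\|_\infty\asymp h^{1/p}$. Fix a large constant $k$. Taking $h=\ep^p/k$ in \eqref{4.2} gives
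\[
\|u(t)\|_\infty<\ep\quad\text{for }t\ge CT(\ep^p).
\]
Taking $h=k\ep^p$ in \eqref{4.3}, and using also Lemma \ref{l4.1}(iii), gives
\[
\|u(t)\|_\infty>\ep\quad\text{for }1\le t\le\max\big\{cI(\ep^p)-C\ep^{1-p},\ c\ep^{1-p}\big\}.
\]
The maximum dominates every convex combination of its two entries, so it is at least $c'T(\ep^p)$. If $\varrho<1$, statement (1) now follows from \eqref{4.8}.

Let $\varrho=1$. We have $|\zeta^*|=|\zeta|\asymp1/\beta$ and $h^{p-1}=z^p$. So \eqref{4.9} and Lemma \ref{l4.1}(iv) give
\[
\tau(h)\asymp\frac{D_1(z)}{z^pD_p(z)},\qquad D_q(z):=\int_\oo\frac{{\rm d}x}{\beta(\beta+z)^q}.
\]
Since $z^{p-1}D_p\le D_1$, we have $\tau\ge c/z$, and so $T\asymp I$. The substitution $z=s^{(p-1)/p}$ in $I$ shows that $T(\ep^p)\asymp\mathcal T(\ep)$. By \eqref{4.7}, $\mathcal T(\ep)\le C\ep^{-p(p-1)}$. This proves (2).

In case (3), the integrability of $1/\beta$ forces $\gamma>1$. Integration by parts against the distribution function of $\beta$ gives, as $z\to0$,
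\[
D_q(z)\asymp\int_0^1\frac{s^{\gamma-2}}{(s+z)^q}\rd s\asymp
\begin{cases}z^{\gamma-1-q},&\gamma<q+1,\\ \log(1/z),&\gamma=q+1,\\ 1,&\gamma>q+1.\end{cases}
\]
With $z=\ep^{p-1}$, the order of $\mathcal T(\ep)$ in the five cases is therefore
\[
z^{-1},\qquad z^{-1}\log(1/z),\qquad z^{1-\gamma},\qquad z^{-p}/\log(1/z),\qquad z^{-p}.
\]
Inverting these functions gives the stated rates. Finally, take $n=1$, $x_0\in\oo$ and $F=-|x-x_0|^{N/\gamma}u-u^p$, and choose $d$ so that $\varrho=1$. By Lemma \ref{l2.3}, this realizes any $\gamma>1$. \qed

\subsection{General coupling---Proof of Theorem \ref{thC}}

(1) For $\Theta\ge A$, \eqref{4.2} gives $t_h\le CT(h)$. Conversely, suppose that $u(t)\le\Theta v_h$ for some $t\ge1$. Then $\|u(t)\|_1\le C\Theta h$. Apply \eqref{4.3} at the level $kh$, with $k$ large in terms of $\Theta$. It shows that $t\ge cI(h)-C/z(h)$. If $\Gamma\neq\emptyset$, Lemma \ref{l4.1}(iii) also gives $t\ge c/z(h)$. If $\Gamma=\emptyset$, then $1/z=o(I)$. In both cases $t\ge cT(h)$. The formulas follow from \eqref{4.8} and \eqref{4.9}.

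(2) By \eqref{4.2}, \eqref{4.7} and \eqref{3.2}, $u(t)\le Cv_h$ with $h=t^{-1/(p-1)}$ for large $t$. This gives the $L^1$ bound. The lower bound follows from Lemma \ref{l4.1}(iii) or \eqref{4.10}. It remains to prove that
\begin{equation}\label{4.11}
\|v_h\|_\infty\le Ch^{1/p^m}.
\end{equation}
By compactness, it suffices to do this near a given point $x_*$. If $x_*\notin\Gamma$, it follows from \eqref{3.2}.

Let $x_*\in\Gamma$, and put $B(x_*)$ in block triangular form with irreducible diagonal blocks. The number $q$ of blocks with spectral bound zero is the multiplicity of the eigenvalue zero, so $q\le m$. Let $D$ contain one index from each of these blocks, and let $D'$ contain all other indices. Then $s(B_{D'D'}(x_*))<0$. Hence $W=(-B_{D'D'})^{-1}$ is nonnegative and bounded in a relatively open neighborhood of $x_*$. (If $D'$ is empty, omit the terms containing $W$.)

The matrix $S=B_{DD}+B_{DD'}WB_{D'D}$ is cooperative and bounded there. Off $\Gamma$, eliminating $\zeta_{D'}$ from $B\zeta=-\one$ gives $S\zeta_D\le-\one$. Since $\boo\setminus\Gamma$ is dense, $s(S)\le0$ throughout the neighborhood. For $v=v_h(x)$, the inequality $Bv+h\one\ge cv^p$ gives
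\begin{equation}\label{4.12}
v_{D'}\le W(B_{D'D}v_D+h\one),\qquad Sv_D+Ch\one\ge cv_D^p.
\end{equation}

Order the components of $v_D$ as $y_1\le\dots\le y_q$, and set $y_0=0$. The principal submatrix $S_j$ of $S$ on the indices of $y_j,\dots,y_q$ has $s(S_j)\le0$. So there is $\ell\ge0$ with $|\ell|=1$ and $S_j^{\mathsf T}\ell\le0$. Multiplying the corresponding rows of the second inequality in \eqref{4.12} by $\ell$ gives
\[
cy_j^p\le C(h+y_{j-1}).
\]
By induction, $y_j\le Ch^{1/p^j}$. The first inequality in \eqref{4.12} now gives \eqref{4.11}.

(3) The first assertion is \eqref{4.10}. It also shows that the bounds are attained when $m=0$.

Let $1\le m\le n$ and $x_0\in\oo$. Put $a(x)=|x-x_0|^\alpha$, where $0<\alpha m(p+1)<N$. Start with the matrix whose first $m$ diagonal entries are $-a$, whose other diagonal entries are $-1$, whose entries in the positions $(i+1,i)$ are $1$, and whose other entries vanish. Add $a^m/2$ in the position $(1,n)$, and call the result $B(x)$. Set $F(x,u)=B(x)u-u^p$.

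For $x\neq x_0$, the matrix $B(x)$ is irreducible and $\det(-B)=a^m/2$. All leading principal minors of $-B$ are positive, so $s(B(x))<0$ by \cite[Chapter 6]{BP}. At $x_0$, zero is an eigenvalue of multiplicity $m$. Cramer's rule gives $|\zeta|=|\zeta^*|\le Ca^{-m}$, so $\zeta^*\cdot\zeta^p\in L^1$.

Choose $d_1=\dots=d_n$ so that $\varrho=1$. Then $\lm(\B)=0$ by Lemma \ref{l2.3}, and \eqref{4.10} holds. At $x_0$, the components of $v=v_h$ satisfy $v_1^p=h$ and $v_{i+1}^p=v_i+h$ for $i<m$. Hence $v_m\ge h^{1/p^m}$. Together with $\|v_h\|_1\asymp h$, this shows that both upper bounds are attained. \qed

\section{Examples and applications}

\subsection{Persistence at a single point}\label{s5.1}

Let $n=2$, $x_0\in\oo$, $a(x)=|x-x_0|^{1/2}$, and
\[
F_1=-a(x)u_1+\frac{u_2}{1+u_1}-(u_1-1)_+^2,\qquad F_2=\frac{a(x)}2u_1-u_2-u_2^2.
\]
This reaction is $C^1$ in $u$ and cooperative. For $x\ne x_0$, the matrix $D_uF(x,u)$ is irreducible for all $u\ge0$. The terms $u_2/(1+u_1)$ and $-u_2^2$ give $F(x,\theta u)\gg\theta F(x,u)$ for $u\gg0$ and $0<\theta<1$. Large multiples of $\one$ are upper solutions. Moreover,
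\[
B=\begin{pmatrix}-a&1\\ a/2&-1\end{pmatrix},\qquad\Gamma=\{x_0\},\qquad|\zeta|\le C/a\in L^1(\oo).
\]
By Lemma \ref{l2.3}, $\lm(\B)=0$ for any kernels when $d_1=d_2$ is small. So every hypothesis of \cite[Theorem B(3)]{WZ} is satisfied. However, $\partial_tu_1(x_0,t)\ge-(u_1-1)_+^2$, and therefore
\[
u_1(x_0,t)\ge\min\{1,u_1(x_0,0)\}\qquad\text{for all }t\ge0.
\]
Here {\bf(S)} fails with $v=(1,0)$. The function equal to $(1,0)$ at $x_0$ and to zero elsewhere is a bounded equilibrium. Equilibria of this kind are overlooked in \cite[Lemma 3.1]{WZ}, whose first alternative holds only almost everywhere. By Theorem \ref{thA}(3), extinction does take place away from $x_0$.

\subsection{The logistic equation}

For $F=u(a(x)-d^*(x)-u)$ we have $\beta=d^*-a$, and {\bf(P1)} holds with $p=2$. At $\lm(\B)=0$, therefore,
\[
ct^{-1}\le\|u(t)\|_\infty\le Ct^{-1/2},\qquad t\ge1.
\]
Suppose that $\beta$ is $C^2$ and vanishes only at one nondegenerate interior minimum. Then $\gamma=N/2$, so $N\ge3$. If $\varrho<1$, the rate is $t^{-1}$. If $\varrho=1$, it depends on the dimension:
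\[
\begin{array}{c|ccccc}
N&3&4&5&6&\ge7\\ \hline
\|u(t)\|_\infty&t^{-1}&t^{-1}\log t&t^{-2/3}&(t\log t)^{-1/2}&t^{-1/2}
\end{array}
\]

\subsection{The Capasso--Maddalena model}

The nonlocal version of this model \cite{CM} has
\[
F_1=-(d_1^*+\gamma_{11})u_1+\gamma_{12}u_2,\qquad F_2=-(d_2^*+\gamma_{22})u_2+q(x,u_1).
\]
Here the $\gamma_{ik}$ are positive and continuous, $q(x,0)=0$, $q_u$ is positive and continuous, and $q(x,u)/u$ is strictly decreasing in $u$. Since $F_1$ is linear, $F$ is not strongly subhomogeneous, and \cite[Section 5.3]{WZ} treats only $\lm(\B)\ne0$.

Corollary \ref{c3.1} gives uniform extinction at $\lm(\B)=0$, with no symmetry of the kernels and no condition on $q$ at infinity. If $q_{uu}$ is continuous and $q_{uu}(x,0)<0$, then {\bf(P1)} holds with $p=2$, and Theorem \ref{thB} gives the rate.

\section{Discussion}

Under {\bf(J)} and {\bf(F)}, Theorem \ref{thA} decides uniform extinction in the critical case completely. Under {\bf(P1)}, Theorem \ref{thB} determines the decay time up to constants, with no regularity of the coefficients beyond continuity.

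For reducible coupling on $\Gamma$, Theorem \ref{thC} gives the exact order of the time needed to fall below the profile $v_h$, and the best exponent valid for all systems with a given $m$. It does not give the order of $\|u(t)\|_\infty$ for every individual system. When $I(h)$ is not large compared with $1/z(h)$, the solution may lie well below $v_h$ at the points where $v_h$ is largest. We leave this case open. Time-periodic and partially degenerate systems are also not covered.

\begin{thebibliography}{99}\setlength{\itemsep}{0mm}

\bibitem{BCV} H. Berestycki, J. Coville and H.-H. Vo, {\it On the definition and the properties of the principal eigenvalue of some nonlocal operators}, J. Funct. Anal. 271 (2016), 2701--2751.

\bibitem{BP} A. Berman and R. J. Plemmons, {\it Nonnegative Matrices in the Mathematical Sciences}, SIAM, Philadelphia, 1994.

\bibitem{Bu} R. B\"urger, {\it Perturbations of positive semigroups and applications to population genetics}, Math. Z. 197 (1988), 259--272.

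\bibitem{CM} V. Capasso and L. Maddalena, {\it Convergence to equilibrium states for a reaction-diffusion system modelling the spatial spread of a class of bacterial and viral diseases}, J. Math. Biol. 13 (1981/82), 173--184.

\bibitem{CKM} N. Cardona-Tob\'on, A. E. Kyprianou and P. Mart\'in-Ch\'avez, {\it Critical non-local spatial branching processes with infinite variance conditioned on survival}, arXiv:2507.17858.

\bibitem{CG} B. Cloez and P. Gabriel, {\it Fast, slow convergence, and concentration in the house of cards replicator-mutator model}, arXiv:2203.07924.

\bibitem{Co10} J. Coville, {\it On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators}, J. Differential Equations 249 (2010), 2921--2953.

\bibitem{Co13} J. Coville, {\it Singular measure as principal eigenfunction of some nonlocal operators}, Appl. Math. Lett. 26 (2013), 831--835.

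\bibitem{De} K. Deimling, {\it Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{FN} J. Foster and P. Ney, {\it Decomposable critical multi-type branching processes}, Sankhy\=a Ser. A 38 (1976), 28--37.

\bibitem{LCW} F. Li, J. Coville and X. Wang, {\it On eigenvalue problems arising from nonlocal diffusion models}, Discrete Contin. Dyn. Syst. 37 (2017), 879--903.

\bibitem{LinCW} X. Lin, J. Cheng and Q. Wang, {\it Principal spectral theory and variational characterizations for nonlocal coupled cooperative systems and applications}, arXiv:2607.20288.

\bibitem{RSS} Y.-X. Ren, R. Song and Z. Sun, {\it Limit theorems for a class of critical superprocesses with stable branching}, arXiv:1807.02837.

\bibitem{SZ} W. Shen and A. Zhang, {\it Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats}, J. Differential Equations 249 (2010), 747--795.

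\bibitem{SWZ} Y.-H. Su, X. Wang and T. Zhang, {\it Principal spectral theory and variational characterizations for cooperative systems with nonlocal and coupled diffusion}, J. Differential Equations 369 (2023), 94--114.

\bibitem{WZ} M. Wang and L. Zhang, {\it Approximation of the generalized principal eigenvalue of cooperative nonlocal dispersal systems and applications}, arXiv:2502.09917.

\bibitem{WZp} M. Wang and L. Zhang, {\it Generalized principal eigenvalue of time-periodic cooperative nonlocal dispersal systems and applications}, arXiv:2502.10936.

\bibitem{WZs} M. Wang and L. Zhang, {\it Spectral bounds of cooperative nonlocal dispersal systems: monotonicity, domain limits, and applications}, arXiv:2611.33573.

\bibitem{ZZ} L. Zhang and X.-Q. Zhao, {\it The Collatz--Wielandt spectral theory for order-preserving homogeneous systems with nonlocal dispersal}, arXiv:2612.02914.

\end{thebibliography}
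\end{document}
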